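\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{{\underline L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent$\bullet\,$ {\it #1}\\}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Metastable Classical Gravitational Back-Reaction}

\vspace{0.5cm}
ABSTRACT
\end{center}

Gravitational waves oppose the expansion driven by a positive cosmological constant $\Lambda=3H^2$. Tsamis and Woodard showed that they can arrest it at one instant, and suggested that a universe held together in this way would be unstable but long lived. We prove a theorem of this kind in the full non-linear theory. The ultracold limit of the Kerr--de Sitter solution, once compactified, is a complete vacuum universe of constant volume, and we show that the invariant expansion rate tends to zero in it. Our main result is that all analytic vacuum data within $\ve$ of this universe, with no symmetry assumed, stay close to it for a time $H^{-1}\ve^{-\eta}$, where $\eta>0$ is an absolute constant. Exact solutions show that $\eta$ cannot exceed $1/3$. The worst-case lifetime therefore lies between two powers of $1/\ve$, whereas an exponential instability would allow only $H^{-1}\ln(1/\ve)$.

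\section{Introduction}

A positive cosmological constant drives the universe apart, and the energy of gravitational waves pulls it together. Tsamis and Woodard have argued that the gravitons produced during inflation eventually allow the second effect to win \cite{TW1}. In \cite{TW} they isolated the classical part of this proposal. They evaluated an invariant expansion rate and its first time derivative on an initial value surface (IVS), and found that graviton kinetic energy can cancel the acceleration there. They went on to suggest that some configuration of waves holds the universe together, and that it would take a very long time to decay.

One time derivative cannot decide either question, and the familiar examples are discouraging. Einstein's static universe is exponentially unstable \cite{Edd}, so a disturbance of size $\ve$ destroys it after about $\ln(1/\ve)$ Hubble times. The Nariai vacuum solution is unstable \cite{Nariai}, and its volume grows exponentially anyway. Vacuum data with a moment of zero expansion have been constructed in some generality \cite{BPS}, but those constructions do not control the evolution.

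Here we control the evolution, without symmetry, for a time which grows as a power of $1/\ve$. The equilibrium we perturb is a known solution: the near-horizon geometry of the Kerr--de Sitter black hole whose three horizons coincide \cite{BM,AH}. Particular axisymmetric linear perturbations of it were studied in \cite{MT}. We know of no earlier bound on its general linear perturbations, or on its non-linear lifetime.

The proof has three stages. We first invert the linearized field equations with a loss that is only polynomial in time. We then iterate this inverse many times, which gives an approximate solution with an extremely small error. Finally, a crude exponential estimate turns the approximation into an exact solution.\footnote{Several ideas are borrowed. The reduction of the Teukolsky equation on a near-horizon geometry to charged two-dimensional fields is described in \cite{DR}. Reconstruction of the metric by transport along a principal null direction is developed in \cite{GHZ}. Truncating a divergent iteration at a late stage is the method of Nekhoroshev \cite{Nek}.}

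Section 2 recalls the observable. Section 3 describes the equilibrium and states the theorem, which is proved in Section 4. Section 5 discusses what has and has not been shown.

\section{The Expansion Rate}

We use units in which $H=1$, so the field equations are:\footnote{The signature is $(-+++)$ and $D_\mu$ is the covariant derivative. A bar over a metric, a field or a covariant derivative marks the background.}
\begin{equation}
{\cal G}[g]_{\mu\nu}\equiv R_{\mu\nu}-\tfrac12 g_{\mu\nu}R+3g_{\mu\nu}=0 .
\end{equation}
A family of slices with lapse $N$, metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$ expands at the rate $-K/3$. To remove the choice of slices, Tsamis and Woodard \cite{TW2,TW} introduce the scalar $\Phi$ which obeys $\Box\Phi=3$, vanishes on the IVS, and has future normal derivative $-1$ there. Wherever $d\Phi$ is timelike they define:
\begin{equation}
{\cal H}=\frac13 D^\mu\left(\frac{\partial_\mu\Phi}{\sqrt{-g^{\alpha\beta}\partial_\alpha\Phi\,\partial_\beta\Phi}}\right), \label{H}
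\end{equation}
and they use $-\Phi$ as the time of observation. The cosmological patch of de Sitter has $\Phi=-t$ and ${\cal H}=1$. The result of \cite{TW} is that on an IVS with $K=0$:\footnote{The condition $K=0$ restricts the topology. It makes the scalar curvature of the slice positive, which excludes the three-torus \cite{SY}.}
\begin{equation}
{\cal H}=0,\qquad \partial_0{\cal H}=N\left(1-\tfrac13K_{ij}K^{ij}\right). \label{old}
\end{equation}
We shall follow both $K$ and ${\cal H}$ far beyond the IVS.

\section{The Stalled Universe}

\head{The geometry.}
Let $x_0^2=2\sqrt3-3$ and $x_1^2=2\sqrt3+3$, and define:
\[
\Gamma=1+x^2,\qquad Q=3-6x^2-x^4=(x_0^2-x^2)(x_1^2+x^2),\qquad B=\sqrt{Q/\Gamma}.
\]
The ultracold metric is:
\begin{equation}
\bar g=\Gamma(-dt^2+dz^2)+B^{-2}dx^2+B^2(d\phi+2t\,dz)^2 . \label{bg}
\end{equation}
We take $|x|\le x_0$ and give $\phi$ the period $\phi_0=4\pi\Gamma(x_0)/|Q'(x_0)|$. Then $q=B^{-2}dx^2+B^2d\phi^2$ is an analytic metric on $S^2$. We give $z$ any period $z_0$, so the slices are $\Sigma=S^1\times S^2$. In the obvious orthonormal frame the Ricci tensor is diagonal, with:
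\[
R^0{}_0=R^1{}_1=\frac{Q-xQ'}{\Gamma^2}=3,\qquad
R^2{}_2=R^3{}_3=-\frac{Q''}{2\Gamma}-\frac{Q-xQ'}{\Gamma^2}=3 .
\]

The spatial volume element is $\sqrt\Gamma\,dz\,dx\,d\phi$. Hence $K=0$ at every point and for all time, while $K_{ij}K^{ij}=2Q/\Gamma^3$. The lapse $\sqrt\Gamma$ lies between $1$ and $1.22$, so $t$ is comparable to proper time. The inverse metric is given by:
\begin{equation}
\Gamma\,\bar g^{-1}=-\partial_t^2+Z^2+\hat q^{-1},\qquad Z\equiv\partial_z-2t\,\partial_\phi,\qquad \hat q\equiv q/\Gamma .
\end{equation}
Along a geodesic $p_z$, $p_\phi$ and $p_t^2-(p_z-2tp_\phi)^2$ are therefore conserved. All momenta are then bounded by $C(1+|t|)$, so the spacetime is geodesically complete.

For $t_*=\phi_0/2z_0$, the map $(t,z,\phi)\mapsto(t+t_*,z,\phi-2t_*z)$ is an isometry. We measure $C^k$ norms with $\bar D$ and the positive metric $\bar g+2\Gamma dt^2$. Both are invariant under this map, so local estimates around $\bar g$ hold with the same constants at all times.

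\head{The observable for all time.}
Write $\bar\Phi=-u(t,x)$ and $A=-\partial_xQ\,\partial_x$. Then $u_{tt}+Au=3\Gamma$, with $u=0$ and $u_t=\sqrt\Gamma$ at $t=0$. The function $w=\frac12\ln(x_1^2+x^2)$ obeys $Aw=3x^2-x_0^2$, so:
\begin{equation}
u=\sqrt3\,t^2+w+v,\qquad v_{tt}+Av=0,\qquad (v,v_t)\big|_{t=0}=(-w,\sqrt\Gamma).
\end{equation}
We must check that $d\bar\Phi$ stays timelike, which means $u_t>\sqrt Q|u_x|$.

Let $\langle f\rangle$ be the mean over $|x|\le x_0$, and $|f|_2^2=\langle f^2\rangle$. We have $Qf'=-\int_{-x_0}^xAf$ and $\langle Af\rangle=0$. The Cauchy--Schwarz inequality then gives $Q|f'|\le\sqrt{x_0^2-x^2}\,|Af|_2$. For even $f$ it follows that:
\begin{equation}
\sqrt Q\,|f'|\le|Af|_2/x_1,\qquad |f-\langle f\rangle|\le|Af|_2/x_1^2 . \label{sob}
\end{equation}
For the second bound put $x=x_0\sin\vartheta$. Then $|df/d\vartheta|\le|Af|_2/x_1^2$, and $\int_0^{\pi/2}|\vartheta-\vartheta'|\cos\vartheta\,d\vartheta\le1$ for $0\le\vartheta'\le\pi/2$.

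The function $A\sqrt\Gamma=-xQ'\Gamma^{-1/2}-Q\Gamma^{-3/2}$ is the difference of two non-negative terms, bounded by $12x^2$ and $3-6x^2$ respectively. Thus:
\begin{gather*}
|A\sqrt\Gamma|_2^2\le9-12x_0^2+36x_0^4<11.19,\qquad |Aw|_2^2=\tfrac45x_0^4<0.173,\\
\langle Qx^2\rangle=x_0^2-\tfrac65x_0^4-\tfrac17x_0^6<0.192 .
\end{gather*}
The energies $|A^{j/2}v_t|_2^2+|A^{(j+1)/2}v|_2^2$ are conserved. Those with $j=1,2$ give:
\[
|Av|_2^2\le|Aw|_2^2+\langle Qx^2\rangle<0.365,\qquad
|Av_t|_2^2\le|A\sqrt\Gamma|_2^2+36\langle Qx^2\rangle<18.11 .
\]
Moreover $\langle v_t\rangle=\langle\sqrt\Gamma\rangle\ge1$ and $\sqrt Q|w'|\le x_0^2/2x_1$. From (\ref{sob}) we conclude that for all $t\ge0$:
\begin{equation}
u_t\ge2\sqrt3\,t+0.34,\qquad \sqrt Q\,|u_x|\le0.33 . \label{timelike}
\end{equation}

The observable is therefore defined for all $t\ge0$, and it equals:
\[
{\cal H}[\bar g]=\frac1{3\Gamma}\left[\partial_t\frac{\sqrt\Gamma\,u_t}{\sqrt{u_t^2-Qu_x^2}}-\partial_x\frac{\sqrt\Gamma\,Qu_x}{\sqrt{u_t^2-Qu_x^2}}\right].
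\]
At $t=0$ this gives $\partial_t{\cal H}=\sqrt\Gamma(1-2Q/3\Gamma^3)$, in agreement with (\ref{old}). The higher energies bound every derivative of $v$ on the sphere, uniformly in time. Hence $u_x/u_t$ and its first derivatives are $O(1/t)$, and:
\begin{equation}
|{\cal H}[\bar g]|\le\frac{C}{1+t} . \label{decay}
\end{equation}

\head{The main result.}
Cover $\Sigma$ by finitely many analytic charts, and fix a sufficiently small complex neighbourhood $\Omega$ of them. We call data $(\gamma_{ij},K_{ij})$ {\it $\ve$-close} if the components of their difference from the data of $\bar g$ at $t=0$ extend holomorphically to $\Omega$ and are bounded there by $\ve$.

\medskip\noindent
{\bf Theorem.} {\it There is an absolute constant $\eta>0$ with the following property. For every $z_0$ and $\Omega$ there are $\ve_0,C>0$ such that, if $\ve\le\ve_0$, the maximal globally hyperbolic development of any $\ve$-close solution of the vacuum constraints contains a region:
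\[
[0,T]\times\Sigma,\qquad T=\ve^{-\eta},
\]
which begins at the IVS and on which:

\noindent (a) $|g-\bar g|_{C^2}\le\ve^{1/2}$. In particular $|K|\le C\ve^{1/2}$, and the volume of the slices changes by a fraction at most $C\ve^{1/2}$.

\noindent (b) The gradient of $\Phi$ is timelike and $|{\cal H}|\le C/(1+t)$.

\noindent The statement is false for every $\eta>1/3$.}

\section{The Classical Computation Beyond the Initial Value Surface}

We work on $[0,T]\times\Sigma$ with $T$ large. Constants $C$ may depend on $z_0$ and $\Omega$, but not on $T$, $\ve$ or the number of derivatives. Exponents of $T$ will be absolute constants. A smooth field is {\it retarded} if it vanishes for $t\le t_0$, where $t_0>0$ is fixed below.

\head{The norms.}
The null vectors $L=\partial_t+Z$ and $\Lb=\partial_t-Z$ are orthogonal to the spheres. We represent spacetime tensors by their components along $L$, $\Lb$ and the sphere, with sphere indices $I,J$. These components are sections of bundles over $S^2$ which depend on $t$ and $z$.

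Each bundle we use has an analytic, rotation invariant, metric connection $\nabla$. For tensors it is the Levi-Civita connection of $\hat q$. The symbol $\partial_\phi$ denotes the generator of rotations on sections. It commutes with $\nabla$.

Let $S=\lfloor T^3\rfloor$ and $\mu=T^{-\kappa}$, where the absolute constant $\kappa\ge7$ is chosen below. For $s\le S$ define:
\begin{equation}
\|f\|_s=\sum_{i+j+k\le s}\frac{\mu^{2i+j+k}}{i!\,j!\,k!}\,
\sup_{[0,T]\times\Sigma}\left|\partial_t^i\partial_z^k\nabla^jf\right| . \label{norm}
\end{equation}
The Leibniz rule gives $\|f\otimes f'\|_s\le\|f\|_s\|f'\|_s$. Directly from the definition:
\begin{equation}
\|\partial_tf\|_{s-1}\le S\mu^{-2}\|f\|_s,\qquad
\|\partial_zf\|_{s-1},\ \|\nabla f\|_{s-1}\le S\mu^{-1}\|f\|_s . \label{der}
\end{equation}
A fixed analytic section $f$ over $S^2$ obeys $|\nabla^jf|\le C^{j+1}j!$, so $\|f\|_s\le C$. Also $\|t\|_s\le2T$.

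We call a linear operator ${\cal P}$ {\it slow} if there is an integer $a$ such that:
\begin{equation}
\|{\cal P}f\|_s\le T^a\|f\|_{s+a}\qquad\text{for all large $T$ and all $s\le S-a$}.
\end{equation}
Sums and products of slow operators are slow. So is every differential operator whose coefficients are polynomial in $t$, independent of $z$ and analytic on $S^2$. This includes $\bar D$, and the identity map between two copies of a bundle with different connections.

\head{The transport equation.}
{\it The inverse of $L$ on retarded fields is slow.} Indeed, let $Lu=f$. The flow of $L$ acts by translations of $z$ and rotations of the sphere. Hence $\sup|\partial_z^k\nabla^ju|\le T\sup|\partial_z^k\nabla^jf|$, which controls the terms of $\|u\|_s$ with $i=0$. By (\ref{der}) and $\partial_tu=f-Zu$, the other terms sum to at most:
\[
\mu^2\|\partial_tu\|_{s-1}\le\mu^2\|f\|_s+CTS\mu\,\|u\|_s .
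\]
The last coefficient is below $1/2$, so that term can be absorbed.

\head{The wave equation.}
Let $E$ be a Hermitian line bundle over $S^2$, with a connection as above. Let $V$ be a real, analytic, rotation invariant function and $c$ a real constant. Consider:
\begin{equation}
{\cal W}=\partial_t^2-Z^2+{\cal A}+c\,\partial_\phi,\qquad{\cal A}=\nabla^*\nabla+V , \label{W}
\end{equation}
where adjoints refer to $\hat q$. {\it If ${\cal A}\ge0$ on sections annihilated by $\partial_\phi$, and $\kappa$ is large enough, then the inverse of ${\cal W}$ on retarded fields is slow.} We prove this in three steps, writing $[f]=\sup_t\|f\|_{L^2(\Sigma)}$.

{\it (i) The basic estimate.} Let ${\cal A}'$ be either ${\cal A}$ on $E$, or $\nabla^*\nabla$ on $(T^*S^2)^{\otimes j}\otimes E$ with $j\le S$. Let ${\cal W}'$ be the corresponding operator (\ref{W}). Expand in joint eigenfunctions of $-i\partial_z$, $-i\partial_\phi$ and ${\cal A}'$, with eigenvalues $k_z$, $k_\phi$ and $\nu$. The equation ${\cal W}'y=f$ becomes:
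\begin{equation}
\ddot y+\left[(k_z-2k_\phi t)^2+\nu+ick_\phi\right]y=f .
\end{equation}
If $k_\phi=0$ then $\nu\ge0$. The energy identity bounds $|\dot y|$ and $\sqrt\nu|y|$ by $\int|f|$, and hence $|y|$ by $T\int|f|$.

If $k_\phi\ne0$ then $|k_\phi|\ge2\pi/\phi_0$ and $\nu\ge\min(0,\min V)$. With $\nu_+=\max(\nu,0)$, put:
\[
\omega^2=(k_z-2k_\phi t)^2+1+\nu_+,\qquad e^2=|\dot y|^2+\omega^2|y|^2 .
\]
Since $|\dot\omega|\le2|k_\phi|$, we have $\dot e\le C_0|k_\phi|\,e/\omega+|f|$, where $C_0$ depends only on $c$, $V$ and $\phi_0$. On tensors of rank $j$ we have $|\partial_\phi y|\le C(|\nabla y|+(j+1)|y|)$. This implies $|k_\phi|\le CS\sqrt{1+\nu_+}$, and so:
\[
\int_0^T\frac{|k_\phi|\,dt}{\omega}\le\sinh^{-1}\frac{|k_\phi|T}{\sqrt{1+\nu_+}}\le5\ln T .
\]
We apply Gronwall's inequality and sum over the modes. The result is an exponent $a_0$, independent of $j$ and $\kappa$, such that retarded solutions obey:
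\begin{equation}
[y]+[\nabla y]+[\partial_ty]\le T^{a_0}[f] . \label{basic}
\end{equation}

{\it (ii) Spatial derivatives.} If ${\cal W}u=f$, then ${\cal W}'\nabla^ju=\nabla^jf+r_j$, where $r_j$ is the commutator of $\nabla^*\nabla$ with $\nabla^j$, applied to $u$, minus $\nabla^j(Vu)$. Each of the $j$ elementary commutations produces at most $Cj$ terms, of the form curvature times $\nabla$, or derivative of curvature. The Leibniz rule and analyticity give:
\[
|r_j|\le(1+j^2)\sum_{n=0}^j\binom jnC^{n+1}n!\,|\nabla^{j-n}u| .
\]
Let $X=\sum_{j\le s}\mu^j[\nabla^ju]/j!$, and let $Y$ be the same sum for $f$. The same sum for the $r_j$ is at most $CS^2X$. We use (\ref{basic}) once for $u$, and then for each $\nabla^ju$ to estimate $\nabla^{j+1}u$:
\[
X\le T^{a_0}Y+\mu T^{a_0}\left(Y+CS^2X\right).
\]
For $\kappa\ge a_0+7$ this yields $X\le4T^{a_0}Y$. By (\ref{basic}) again, the sum for $\partial_tu$ is at most $T^{2a_0+7}Y$.

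The same bounds apply to $\partial_z^ku$. By Kato's inequality, the embedding $H^2(\Sigma)\subset L^\infty$ holds with a constant independent of the tensor rank. Hence the terms of $\|u\|_s$ with $i\le1$ are bounded by a fixed power of $T$ times $\|f\|_{s+2}$.

{\it (iii) Time derivatives.} By the equation and (\ref{der}), the remaining terms sum to at most:
\[
\mu^4\|\partial_t^2u\|_{s-2}\le\mu^4\|f\|_s+CT^2S^2\mu^2\|u\|_s .
\]
The last term can be absorbed, which completes the proof.

\medskip
We shall use this result for two operators, and we fix $\kappa$ large enough for both. Any symmetric operator with principal symbol $\hat q^{-1}$ has the form $\nabla^*\nabla+V$ for a unique unitary connection \cite{BGV}. The connection and $V$ inherit analyticity and rotation invariance from the operator.

The first operator is $-\Gamma^{3/2}\,\bar\Box\,\Gamma^{-1/2}$. It has the form (\ref{W}) with $c=0$ and:
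\[
{\cal A}=\Gamma^{1/2}\left(A-\Gamma^2Q^{-1}\partial_\phi^2\right)\Gamma^{-1/2}.
\]
This is symmetric and non-negative for the area element $dx\,d\phi/\Gamma$ of $\hat q$. Thus {\it the retarded inverse $\bar\Box^{-1}$ is slow.} The second operator governs the gravitons.

\head{The Teukolsky equation.}
Take the null tetrad:
\[
l=\frac{L}{\sqrt{2\Gamma}},\qquad n=\frac{\Lb}{\sqrt{2\Gamma}},\qquad m=\frac{B\partial_x+iB^{-1}\partial_\phi}{\sqrt2},
\]
and let $\zeta=x+i$. In the conventions of \cite{NP}, applied to $-\bar g$, the only non-zero spin coefficients and Weyl scalar are:\footnote{In this subsection a bar is complex conjugation, and $D,\Delta,\delta$ are the derivatives along $l,n,m$. The spin coefficients follow from the commutators of the tetrad, and then $\Psi_2=\bar\delta\tau+(\bar\beta-\alpha-\bar\tau)\tau-1$.}
\begin{equation}
\pi=-\tau=\frac B{\sqrt2\,\zeta},\qquad\beta=-\alpha=\frac{B'+iB/\Gamma}{2\sqrt2},\qquad\Psi_2=\frac{4i}{\zeta^3}.
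\end{equation}
So the background is of type D.

Let ${\cal E}$ be the linearization of ${\cal G}$ about the background, and $\psi_0$ the linearized Weyl component $C_{lmlm}$ of a perturbation $h$. The Teukolsky identity \cite{Teuk} holds for arbitrary $h$ on any type D Einstein space, with any cosmological constant \cite[Theorem 1.3$'$]{Ara}. In our tetrad it reads:
\begin{equation}
\left[D\Delta-(\delta+\bar\pi-\bar\alpha-3\beta-4\tau)(\bar\delta+\pi-4\alpha)-3\Psi_2\right]\psi_0={\cal T}{\cal E}h . \label{teuk}
\end{equation}
Here ${\cal T}$ is a second order operator built from the covariant derivative, $\Psi_2$ and the tetrad. It is covariant under rotations of $m$, so it is analytic on the whole sphere and therefore slow.

Set $\psi=\zeta^2\sqrt\Gamma\,\psi_0$ and $P=(3i-2x)/\Gamma$. The usual spin weighted derivatives of $q$, acting on spins $2$ and $1$ respectively, are:
\[
\bar\eth=B\partial_x-iB^{-1}\partial_\phi+2B',\qquad\eth=B\partial_x+iB^{-1}\partial_\phi-B' .
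\]
In terms of $\psi$, twice the product of the angular factors in (\ref{teuk}) is:
\[
(\eth-BP)(\bar\eth+BP)=\eth\bar\eth+2iP\partial_\phi-(B^2)'P+B^2(P'-P^2).
\]
Also $2\Gamma D\Delta=\partial_t^2-Z^2+2\partial_\phi$. Multiplying (\ref{teuk}) by $2\zeta^2\Gamma^{3/2}$ gives:
\begin{gather}
\left(\partial_t^2-Z^2+{\cal A}+8\partial_\phi\right)\psi=2\zeta^2\Gamma^{3/2}\,{\cal T}{\cal E}h,\qquad
{\cal A}=-\Gamma\eth\bar\eth+4ix\,\partial_\phi+U, \label{teuk2}\\
U=\Gamma\left[(B^2)'P-B^2(P'-P^2)-6\Psi_2\right]=2\Gamma-3+\frac{12}\Gamma-\frac8{\Gamma^2}. \label{U}
\end{gather}
The last equality follows on inserting $B^2=8/\Gamma-4-\Gamma$; the imaginary parts cancel.

Since $-\eth$ is the adjoint of $\bar\eth$ for the measure $dx\,d\phi$, the operator ${\cal A}$ is symmetric for $dx\,d\phi/\Gamma$, and $-\Gamma\eth\bar\eth\ge0$. Because $\Gamma\ge1$:
\begin{equation}
U\ge2\Gamma-3+4/\Gamma\ge4\sqrt2-3>0 .
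\end{equation}
So ${\cal A}$ is positive on axisymmetric sections, and the result for (\ref{W}) applies. {\it For retarded $h$, the scalar $\psi_0$ is obtained from ${\cal E}h$ by a slow operator.}

\head{The linearized field equations.}
{\it There are slow operators ${\cal I}$ and ${\cal D}$, preserving retarded fields, such that every retarded symmetric tensor $F$ obeys:}
\begin{equation}
{\cal E}\,{\cal I}F=F-{\cal D}\,\overline{\rm div}\,F . \label{inv}
\end{equation}

The proof rests on boost weight. Assign weight $+1$ to each lower index $L$ and each derivative along $L$, and weight $-1$ to those along $\Lb$. In the frame $(L,\Lb,\partial_x,\partial_\phi)$ the metric components depend only on $x$. The only non-zero bracket is $[L,\Lb]=4\partial_\phi$. These data are unchanged if $L$ is multiplied, and $\Lb$ divided, by the same constant. Every covariant linear differential operator is therefore homogeneous in weight.

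It follows that, for an operator of order $d$, a component of the result cannot involve components of the argument whose weight is lower by more than $d$. Those lower by exactly $d$ enter only through $L^d$. Their coefficient is found by substituting $\bar D_\mu\to\theta_\mu L$ in the principal part, where $\theta^\mu=-\Lb^\mu/2\Gamma$. Below, dots denote slow differential operators acting on components of higher weight than the one displayed.

{\it (i) The divergence.} Let $F'$ be a symmetric tensor whose only non-zero components are $F'_{\Lb\nu}$. Then:
\[
(\overline{\rm div}\,F')_\nu=-\frac1{2\Gamma}LF'_{\Lb\nu}+\dots
\]
Solving for $\nu=L,I,\Lb$ in turn by transport gives a slow right inverse ${\cal D}$ of the divergence. Replacing $F$ by $F-{\cal D}\,\overline{\rm div}\,F$, we may assume that $F$ is conserved.

{\it (ii) Existence and gauge.} For a conserved retarded source, the retarded solution in de Donder gauge solves ${\cal E}h=F$. We need no estimate for it. Under $h\to h+{\cal L}_X\bar g$, the components $h_{LL}$, $h_{LI}$ and $h_{L\Lb}$ change by:
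\[
2LX_L,\qquad LX_I+\dots,\qquad LX_\Lb+\dots
\]
Successive transport gives a retarded $X$ which makes all of them vanish. We define ${\cal I}F$ to be the resulting $h$.

{\it (iii) The estimate.} The surviving components $h_{IJ}$, $h_{\Lb I}$ and $h_{\Lb\Lb}$ have weights $0$, $-1$ and $-2$. The tensor $\hat F=F-\frac12\bar g\,{\rm tr}F$ equals $\delta R_{\mu\nu}-3h_{\mu\nu}$. Its $L^2$ terms are:
\[
\tfrac12L^2\left(\theta_\mu\theta^\rho h_{\rho\nu}+\theta_\nu\theta^\rho h_{\rho\mu}-\theta_\mu\theta_\nu\,{\rm tr}\,h\right).
\]
The same rule applies to the linearized Weyl tensor. With a fixed sign that depends on conventions, we obtain:
\begin{align}
L^2h_{mm}&=\pm4\Gamma\psi_0, & L^2(q^{IJ}h_{IJ})&=-2\hat F_{LL},\\
L^2h_{\Lb I}&=-4\Gamma\hat F_{LI}+\dots, & L^2h_{\Lb\Lb}&=-4\Gamma\hat F_{L\Lb}+\dots
\end{align}
The first line determines $h_{IJ}$ from $\psi_0$ and $F$. The second then determines $h_{\Lb I}$, and finally $h_{\Lb\Lb}$. Every step is slow, which proves (\ref{inv}).

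\head{The approximate solution.}
We first solve for a short time. With lapse $\sqrt\Gamma$ and zero shift, the evolution equations form a second order Cauchy--Kovalevskaya system for $\gamma_{ij}$. Multiply the perturbation of the data by $\xi/\ve$, where $\xi$ ranges over a small fixed complex disc. The solution is holomorphic in all variables, including $\xi$, and is bounded on a domain independent of the data. It equals $\bar g$ at $\xi=0$, so by the Schwarz lemma it differs from $\bar g$ by $O(\ve)$ at $\xi=\ve$. For that value the constraints hold initially, and they propagate.

We thus have a vacuum metric $g_{\rm loc}$ on $0\le t\le2t_0$, with $t_0$ depending only on $z_0$ and $\Omega$. The same argument gives its scalar $\Phi_{\rm loc}$. The derivatives of order $j$ of $g_{\rm loc}-\bar g$ and $\Phi_{\rm loc}-\bar\Phi$ are bounded by $C^{j+1}j!\,\ve$.

Choose a cutoff $\chi(t)$ equal to $1$ for $t\le t_0$ and to $0$ for $t\ge\frac32t_0$, with $|\chi^{(j)}|\le C^{j+1}(j!)^2$. Since $\mu^2S$ is small, $\|\chi\|_S\le C$. Define:
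\begin{equation}
h_0=\chi\,(g_{\rm loc}-\bar g),\qquad F_n={\cal G}[\bar g+h_n],\qquad h_{n+1}=h_n-{\cal I}F_n .
\end{equation}
Then $\|h_0\|_S\le C\ve$, and every $F_n$ is retarded. Write $g_n=\bar g+h_n$ and $k_n=h_{n+1}-h_n$. Equation (\ref{inv}) and the Bianchi identity ${\rm div}_{g_n}F_n=0$ give:
\begin{equation}
F_{n+1}=\Big({\cal G}[g_n+k_n]-{\cal G}[g_n]-{\cal E}k_n\Big)+{\cal D}\left(\overline{\rm div}-{\rm div}_{g_n}\right)F_n . \label{quad}
\end{equation}

The tensor ${\cal G}[\bar g+h]$ is a polynomial in $h$, $\bar Dh$, $\bar D^2h$ and $(\bar g+h)^{-1}$, with background coefficients. For small $h$ the inverse is a geometric series which converges in the algebra norm (\ref{norm}). Both terms of (\ref{quad}) are therefore quadratically small. Hence there is an absolute integer $b$ for which $\|h_0\|_{S-b}+\|F_0\|_{S-b}\le T^b\ve$ and:
\begin{align}
\|k_n\|_s&\le T^b\|F_n\|_{s+b},\\
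\|F_{n+1}\|_s&\le T^b\left(\|h_n\|_{s+b}+\|F_n\|_{s+b}\right)\|F_n\|_{s+b},
\end{align}
provided that $s+b\le S$ and the last bracket is at most $T^{-b}$. We take $b$ large enough that also $|f|_{C^{10}}\le T^b\|f\|_{10}$, and that the scalar estimates (\ref{scalar}) below hold.

Now set $\eta=1/(20b)$ and $T=\ve^{-\eta}$. For small $\ve$ we have $4T^{3b}\ve\le\frac12$. With $s_n=S-(n+1)b$, induction gives:
\begin{equation}
\|F_n\|_{s_n}\le2^{-n}T^b\ve,\qquad\|h_n\|_{s_n}\le3T^{2b}\ve .
\end{equation}
We stop at $M=\lceil T^2\rceil$. Each step costs $b$ of the $\lfloor T^3\rfloor$ available derivatives, so $s_M\ge S/2$. The metric $g_*=g_M$ agrees with $g_{\rm loc}$ for $t\le t_0$, and it obeys:
\begin{equation}
|g_*-\bar g|_{C^{10}}\le\ve^{3/4},\qquad|{\cal G}[g_*]|_{C^{10}}\le2^{-M}. \label{approx}
\end{equation}

\head{The exact solution.}
Put $g=g_*+k$ and impose the wave map gauge relative to $g_*$ \cite{CB}. The reduced field equations take the form:
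\begin{equation}
g^{\mu\nu}D^*_\mu D^*_\nu k={\cal N}(k,D^*k)+2\left({\rm Ric}[g_*]-3g_*\right),\qquad{\cal N}(0,0)=0 .
\end{equation}
We solve them with zero Cauchy data. By (\ref{approx}) and the periodicity of $\bar g$, the coefficients and their derivatives are bounded uniformly in $T$. As long as the $H^6\times H^5$ norm $e(t)$ of $k$ is below a fixed small constant, the standard energy estimate gives $e(t)\le C\int_0^t(e+2^{-M})\,dt'$. Therefore:
\begin{equation}
e(t)\le\exp(CT)\,2^{-M}\le2^{-M/2},
\end{equation}
because $M\ge T^2$. The smooth solution consequently extends to $t=T$.

For $t\le t_0$ we have $k=0$. The gauge violation vanishes there and obeys a homogeneous wave equation, so it vanishes everywhere. Thus $g$ is a vacuum metric with the given data. Its slices are compact and spacelike, so the region lies in the maximal development. Sobolev embedding and the equation bound $|k|_{C^2}$ by $C2^{-M/2}$. With (\ref{approx}) this proves part (a).

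\head{The observable.}
The identity $\bar\Phi=\chi\bar\Phi+\bar\Box^{-1}\big(3-\bar\Box(\chi\bar\Phi)\big)$ bounds $\|\bar\Phi\|_{s_M}$ by a fixed power of $T$. Define:
\[
\Phi_0=\bar\Phi+\chi(\Phi_{\rm loc}-\bar\Phi),\qquad\rho_n=\Box_{g_*}\Phi_n-3,\qquad\Phi_{n+1}=\Phi_n-\bar\Box^{-1}\rho_n .
\]
The residuals are retarded, and $\rho_{n+1}=(\bar\Box-\Box_{g_*})\bar\Box^{-1}\rho_n$. For $s+b\le s_M$ we have:
\begin{equation}
\begin{gathered}
\|\rho_0\|_s\le T^b(\|h_M\|_{s_M}+\ve),\qquad\|\Phi_{n+1}-\Phi_n\|_s\le T^b\|\rho_n\|_{s+b},\\
\|\rho_{n+1}\|_s\le T^b\|h_M\|_{s_M}\|\rho_n\|_{s+b}.
\end{gathered}\label{scalar}
\end{equation}
Each step at least halves the residual, and enough derivatives remain for $M$ steps. We obtain:
\[
|\Phi_M-\bar\Phi|_{C^{10}}\le CT^{5b}\ve=C\ve^{3/4},\qquad|\rho_M|_{C^{10}}\le2^{-M}.
\]

The true scalar agrees with $\Phi_M$ for $t\le t_0$, and:
\[
\Box_g(\Phi-\Phi_M)=-\rho_M+(\Box_{g_*}-\Box_g)\Phi_M .
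\]
The right side is $O(T^22^{-M/2})$ in $H^4$. The linear energy estimate loses only another factor $\exp(CT)$, so $|\Phi-\bar\Phi|_{C^2}\le C\ve^{3/4}$.

By (\ref{timelike}), the covector $d\bar\Phi/(1+t)$ is uniformly timelike, and it is bounded together with its first derivatives. Hence $d\Phi$ is timelike. Since (\ref{H}) is unchanged when $\Phi$ is multiplied by a positive constant, $|{\cal H}[g]-{\cal H}[\bar g]|\le C\ve^{3/4}$. Part (b) follows from (\ref{decay}), because $\ve^{3/4}\le1/(1+T)$.

\head{The limit on the exponent.}
For small $\ve$ of either sign, let $y(t)$ solve:
\begin{equation}
\dot y^2=1+\ve y+\ve y^3(4+\ve y),\qquad y(0)=0,\qquad\dot y(0)=1 .
\end{equation}
With $r=1+\ve y$, $\varrho^2=r^2+x^2$ and $\Gamma_0=1+x_0^2$, consider:
\begin{align}
g_\ve={}&\varrho^2\left(-dt^2+\frac{dx^2}Q\right)+\frac{\dot y^2}{\varrho^2}\left(\Gamma dz+\ve\,\frac{x^2-x_0^2}{\Gamma_0}\,d\phi\right)^2\nonumber\\
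&+\frac Q{\varrho^2}\left(\frac{r^2+x_0^2}{\Gamma_0}\,d\phi+(1+r)\,y\,dz\right)^2 .
\end{align}
This is the Kerr--de Sitter metric in Carter's form \cite{Carter}, after a linear change of the Killing coordinates. Its angular polynomial is $Q$, and its radial polynomial is $3-(8+\ve^2)r+6r^2-r^4=-\ve^2\dot y^2$. It is regular on $\Sigma$ with the same periods, is analytic in $\ve$, and equals $\bar g$ at $\ve=0$. Its data are therefore $C|\ve|$-close. Its spatial volume element is $\varrho\,\dot y\,dz\,dx\,d\phi$.

Take $\ve<0$ and put $y=|\ve|^{-1/3}\hat y$. Then $\dot y^2=1-4\hat y^3+O(|\ve|^{2/3})$. So $\dot y$ reaches a simple zero at a time of order $|\ve|^{-1/3}$, and the expansion rate of the slices tends uniformly to $-\infty$.

Choose a slice on which this rate is below $-2$. Along its normal geodesics, the Raychaudhuri equation gives a focal point within a proper time $\frac12\ln3$. By Hawking's argument \cite{HE}, no timelike curve in the development extends further than this beyond the slice. Every future timelike curve from the IVS therefore has length at most $C|\ve|^{-1/3}$. This excludes $\eta>1/3$ and completes the proof of the theorem.

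For $\ve>0$, on the other hand, $r$ diverges at $t\sim\ve^{-1/3}$ and de Sitter expansion resumes. The stalled universe lies on the boundary between collapse and inflation.

\head{The data covered by the theorem.}
There are many $\ve$-close data besides these. Let $\sigma_{ij}$ be any analytic transverse traceless tensor of the initial metric $\bar\gamma$. Take $\gamma_{ij}=\varphi^4\bar\gamma_{ij}$ and $K_{ij}=\varphi^{-2}(\lambda\bar K_{ij}+\ve\sigma_{ij})$, with $\lambda$ constant. The momentum constraint holds automatically. Using the Laplacian, norm and scalar curvature of $\bar\gamma$, the Hamiltonian constraint is:
\[
-8\triangle\varphi+{}^{(3)}\!R\,\varphi-6\varphi^5-|\lambda\bar K+\ve\sigma|^2\varphi^{-7}=0 .
\]
Its linearization at $(\varphi,\lambda,\ve)=(1,1,0)$ is $8(-\triangle+|\bar K|^2-3)\delta\varphi-2|\bar K|^2\delta\lambda$.

The operator acting on $\delta\varphi$ annihilates the lapse $\sqrt\Gamma$, because the slices of $\bar g$ are maximal. The lapse is positive, so it spans the kernel, and it is not orthogonal to $|\bar K|^2$. The implicit function theorem gives a solution $(\varphi,\lambda)$ which is holomorphic in $\ve$. Adding $\partial_\ve\partial_{\bar\ve}\varphi=0$ to the equation makes it elliptic in all variables, so $\varphi$ is jointly analytic \cite{Morrey}. These data are $C|\ve|$-close for some $\Omega$. They have $K=0$, as in (\ref{old}), and they carry an arbitrary wave profile $\sigma_{ij}$.

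\section{Epilogue}

Equation (\ref{old}) shows that gravitons can cancel the acceleration for an instant. We have shown that pure gravity can maintain the balance for arbitrarily many Hubble times against small analytic disturbances of any shape.

The mechanism is visible in (\ref{teuk2}). The axisymmetric gravitons have positive squared masses. The others behave as charged particles in a constant electric field, and gain energy only as a power of time. The rest of the metric is determined by transport along light rays which neither converge nor diverge. Nothing is left to grow exponentially at linear order.

The result has limits. The exponent $\eta$ which the proof provides is small, and we have not determined the best one. We have not proved a power law for data which are close only in finitely many derivatives. The spatial topology is $S^1\times S^2$. Nothing here shows that graviton production during inflation leads to this state, and the calculation is entirely classical.

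In summary, for pure gravity with a positive cosmological constant:

\noindent{\it (i)} The compactified ultracold solution has constant volume element for all time, and the invariant expansion rate tends to zero in it;

\noindent{\it (ii)} Its retarded linear perturbations grow at most polynomially, in a suitable gauge;

\noindent{\it (iii)} Every analytic perturbation of size $\ve$ leaves the expansion stalled for at least $\ve^{-\eta}$ Hubble times; and

\noindent{\it (iv)} Some perturbations end the stall after about $\ve^{-1/3}$ Hubble times, so the state is metastable but not stable.

\end{document}
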